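\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\BC{\mathbb C}
\def\calR{\mathcal R}
\def\calG{\mathcal G}
\def\calX{\mathcal X}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Large character varieties by counting equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Porti and Yoon found two constructions of knots whose
$\SL_2(\BC)$-character varieties have dimension at least two. One uses rational
tangles. The other uses orientation-reversing involutions, and rests on their
version of Thurston's dimension bound for non-orientable 3-manifolds. We give an
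elementary proof of this bound: after drilling out one orientation-reversing
curve, it follows from the Cayley--Hamilton identity and a count of generators
and relations. We then prove both constructions in full generality by counting
equations. As an application, we confirm their conjecture on Turk's head knots.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

For a compact connected manifold $M$, write
\[
\calR(M)=\mathrm{Hom}(\pi_1(M),\SL_2(\BC)),\qquad
\calX(M)=\calR(M)/\!/\SL_2(\BC)
\]
for its varieties of representations and of characters. When $M$ is the exterior
of a knot or link $K\subset S^3$, we write $\calG(K)$, $\calR(K)$ and $\calX(K)$
for the group and the two varieties. Following Choi, Porti and Yoon \cite{CPY},
a knot $K$ is \emph{$\calX$-large} if some component of $\calX(K)$ has dimension
at least two.

Hyperbolic examples were found by Cooper and Long \cite{CL} and by Paoluzzi and
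Porti \cite{PP}, and computations of parabolic characters \cite{CKKY} single out
the candidates in the knot tables. The main theorems of \cite{CPY} are two
constructions of $\calX$-large knots, which account in particular for $10_{98}$,
$10_{99}$ and $10_{123}$. The purpose of this paper is to prove these theorems
more simply, with no additional hypothesis.

The first construction \cite[Theorem~2.1]{CPY} inserts a rational tangle into a
split link. We treat it in Section~\ref{sec.tangle} (Theorem~\ref{thm.replace}).
We glue representations as in \cite{CPY}, but a count of two equations replaces
the deformation along a centralizer and the non-triviality of the
$A$-polynomial. The gain here is modest: we still need the theorems of
Kronheimer--Mrowka and Thurston to know that a non-trivial knot has a curve of
irreducible characters.

The main simplification concerns the second construction
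\cite[Theorems~3.5 and~3.7]{CPY}, which joins a braid or tangle to a reflected
copy of itself. We state it in Section~\ref{sec.invol} (Theorem~\ref{thm.sym})
and prove it in Section~\ref{sec.nonori}. Its substance is the bound
$\dim\calX(M)\geq k$ for a 3-manifold $M$ bounded by $k$ Klein bottles, under
two irreducibility assumptions \cite[Theorem~4.4]{CPY}. The proof in \cite{CPY},
the only one we know of, follows Thurston \cite[Theorem~5.6]{Thu} and
Falbel--Guilloux \cite{FG}. It classifies the representations of the Klein
bottle, and drills $k$ arcs to obtain boundary surfaces of non-orientable genus
four. It then uses smoothness and dimension theorems from \cite{Por} for the
representation varieties of both kinds of surface, and concludes with a
codimension lemma.

We keep Thurston's idea of drilling, but we drill a single closed curve and use
no theory of surface group representations. The Klein bottle relation can be
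written $A^2=C^2$, and in $\SL_2(\BC)$ it says that
\[
\tr A=\tr C=0\qquad\text{or}\qquad C=\pm A .
\]
On the given Klein bottles the first alternative holds, so each of their
relations costs two equations instead of three. To fit all $k$ of these
relations into one presentation of deficiency one, we need a spare boundary
component. We create it by drilling an orientation-reversing curve of non-zero
trace. On the new Klein bottle the second alternative holds, so filling it back
in costs no equation at all. This proves the bound (Theorem~\ref{thm.dim}).

Appendix~\ref{sec.app} is not needed for these proofs. There we check the
hypotheses of Theorem~\ref{thm.sym} for the non-trivial Turk's head knots
$Th(p,q)$ with $p$ and $q$ odd, which settles \cite[Conjecture~3.6]{CPY}.

Two standard facts are used throughout. The first is the fiber dimension
theorem; for the second, see \cite[Section~1]{CS}.
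\begin{itemize}
\item[(F1)] If $f\colon V\to W$ is a regular map of irreducible varieties, then
every component of a non-empty fiber of $f$ has dimension at least
$\dim V-\dim W$.
\item[(F2)] The irreducible representations form a Zariski open subset of
$\calR(M)$. On it, the fibers of the character map $\rho\mapsto\chi_\rho$ are
the conjugacy classes, and they have dimension~3. If $\rho$ is irreducible,
every component of $\calX(M)$ through $\chi_\rho$ is the image of a component of
$\calR(M)$ through $\rho$.
\end{itemize}
In particular, a knot with a 5-dimensional family of irreducible representations
is $\calX$-large.

\section{Split links and rational tangles}\label{sec.tangle}

In this section, we show that inserting a rational tangle costs two equations.

\subsection{Toy example: the knot $10_{98}$}

As observed in \cite[Section~2.1]{CPY}, the knot $10_{98}$ arises from the split
union $L$ of a trefoil and an unknot by substituting a tangle for one crossing.
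A representation of $\calG(L)$ survives the substitution if the matrices $G$ and
$H$ of the two strands at that crossing satisfy $GHG=HGH$. When $\tr G=\tr H$,
the Cayley--Hamilton identity gives
\[
GHG-HGH=(\tr GH-1)(G-H).
\]
So it is enough to impose $\tr H=\tr G$ and $\tr GH=1$. The variety
$\calR(L)=\calR(3_1)\times\SL_2(\BC)$ has dimension $4+3$, and two equations
leave the required dimension~5, provided that they have a solution. We now carry
this out in general.

\subsection{General construction}

Let $c$ be a crossing of a link diagram, let $B$ be a small ball around it, and
let $R$ be a rational tangle in $B$ with the same four end points. The
\emph{$c$-closure} $R_c$ is the union of $R$ with a one-crossing tangle outside
$B$, namely the image of the crossing $c$ under inversion in $\partial B$.

\begin{theorem}[{\cite[Theorem~2.1]{CPY}}]\label{thm.replace}
Let $L$ be the split union of a non-trivial knot $T$ and an unknot $O$, and let
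$c$ be a crossing between $T$ and $O$ in any diagram of $L$. If substituting a
rational tangle $R$ for $c$ gives a knot $K$, and $R_c$ is a non-trivial knot,
then $K$ is $\calX$-large.
\end{theorem}

We use the following published results.
\begin{enumerate}
\item A non-trivial knot $T$ has an irreducible representation
$\rho_0\colon\calG(T)\to\SU(2)$ \cite[Theorem~1]{KM}. Every component of
$\calR(T)$ through $\rho_0$ has dimension at least~4, by Thurston's bound for
orientable manifolds \cite[Proposition~3.2.1]{CS}.
\item A non-trivial two-bridge knot has a polynomial $P(x,y)$, monic of positive
degree in $y$, with the following property \cite{Ril}. Sending the coherently
oriented meridians of the two bridges to $G,H\in\SL_2(\BC)$ defines a
representation whenever\footnote{Riley considers non-commuting pairs. These are
dense among the solutions of \eqref{eqn.riley} by (F1), since the commuting
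pairs of equal trace form a set of dimension~3.}
\begin{equation}\label{eqn.riley}
\tr H=\tr G,\qquad P(\tr G,\tr GH)=0 .
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm.replace}]
The group of the one-crossing tangle at $c$ is free on a meridian $g$ of $T$ and
a meridian $h$ of $O$, both represented on $\partial B$. They are also the
meridians of the two bridges of $R_c$, and we orient $O$ so that they are
coherently oriented there. Suppose that $\rho\in\calR(L)$ and that $G=\rho(g)$
and $H=\rho(h)$ satisfy \eqref{eqn.riley}. The resulting representation of
$\calG(R_c)$ agrees with $\rho$ on the punctured sphere $\partial B$. Using it
inside $B$, and $\rho$ outside $B$, we get a representation of $\calG(K)$. Loops
outside $B$ generate $\calG(L)$, so this regular map is injective and preserves
irreducibility.

Write $\calG(L)=\calG(T)*\langle z\rangle$, where $g\in\calG(T)$ and
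$h=wzw^{-1}$ for some $w\in\calG(L)$. Take $\rho_0$ as in (1), and a component
$R_0$ of $\calR(T)$ through it. By (F1), every component of the solution set of
\eqref{eqn.riley} in $R_0\times\SL_2(\BC)\subset\calR(L)$ has dimension at least
$4+3-2=5$. By (F2), it remains to find one solution of the form $(\rho_0,Z)$.

If $w=1$, so that $H$ can be chosen freely, this is immediate. For arbitrary $w$
we use the degree argument of Gerstenhaber and Rothaus \cite{GR}. With $\rho_0$
fixed, $H(Z)=w(Z)Zw(Z)^{-1}$, where $w(Z)$ is a word in $Z$ and constants from
$\SU(2)$. Moving the constants to $I$ shows that $H\colon\SU(2)\to\SU(2)$ is
homotopic to the identity, hence onto. Thus $H$ takes the values $G$ and
$G^{-1}$, necessarily at conjugates of $G$. Since $G\in\SU(2)\setminus\{\pm I\}$,
we have $\tr G^2\neq2$, so the regular function
\[
S\longmapsto\tr\bigl(G\,H(SGS^{-1})\bigr)
\]
on $\SL_2(\BC)$ is not constant. Any two points of $\SL_2(\BC)$ lie on a
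polynomial curve $\BC\to\SL_2(\BC)$, since elementary matrices generate the
group. The function therefore takes every complex value, including a root of
$P(\tr G,\,\cdot\,)$.
\end{proof}

\section{Tangles and orientation-reversing involutions}\label{sec.invol}

In this section, we state the second construction. Its input is a single
representation of a non-orientable manifold, and we begin by exhibiting one for
$10_{123}$.

\subsection{Toy example: the knot $10_{123}$}\label{sec.10123}

Let $\tau$ be the reflection of the disc that reverses a row of $n$ punctures.
For a braid $b\in B_n$, the braid $b^*=\tau b\tau$ is obtained by the
substitution $\sigma_j\mapsto\sigma_{n-j}^{-1}$. The mapping torus $M_{b\tau}$
of $b\tau$ on the punctured disc has the group
\begin{equation}\label{eqn.torus}
\langle g_1,\dots,g_n,a\mid h_j=a\,g_{n+1-j}^{-1}\,a^{-1},\ 1\leq j\leq n\rangle,
\end{equation}
where the $g_j$ are the meridians at the start of $b$, and the words $h_j$ are
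those at its end. As noted in \cite{CPY}, $10_{123}$ is the closure of $bb^*$
for $b=\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1\in B_3$.

Let $\zeta$ be a root of unity of odd prime order $\ell$, and put
\[
Q_u=\begin{pmatrix}0&\zeta^u\\-\zeta^{-u}&0\end{pmatrix}\quad(u\in\mathbb Z/\ell),
\qquad
A_+=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
A_-=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
Then $Q_u^{\pm1}Q_vQ_u^{\mp1}=Q_{2u-v}$ and
$A_\pm Q_u^{-1}A_\pm^{-1}=Q_{\pm u}$. So along a braid the subscripts follow
Fox's coloring rule: on the two strands involved, $\sigma_j$ acts by
$(u,v)\mapsto(2u-v,u)$. For $\ell=11$, our braid $b$ gives
\[
(1,0,4)\mapsto(2,1,4)\mapsto(2,4,7)\mapsto(0,2,7)\mapsto(0,7,1)\mapsto(4,0,1).
\]
Hence $(g_1,g_2,g_3,a)\mapsto(Q_1,Q_0,Q_4,A_+)$ is a representation of
\eqref{eqn.torus}.

It is irreducible on $\langle g_1,g_2,g_3\rangle$, because distinct matrices
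$Q_u$ have no common eigenvector. It is also irreducible on the two boundary
Klein bottles. Indeed, their groups contain $g_1$ and $g_1g_2g_3$ respectively,
together with an element conjugating it to its inverse. The images of $g_1$ and
$g_1g_2g_3$ have eigenvalues $\pm i$, so the conjugating element exchanges the
two eigenlines. By the next theorem, $10_{123}$ is $\calX$-large.

\subsection{General construction}\label{sec.sym}

We treat braids and tangles together. Let $t\subset D^2\times[0,1]$ be a tangle
with end points $\{p_1,\dots,p_n\}\times\{0,1\}$. Let $\tau$ be an
orientation-reversing mapping class of $D^2\setminus\{p_1,\dots,p_n\}$ of order
two, represented by a homeomorphism that is a reflection on $\partial D^2$. Then
$\tau^2$ is trivial relative to $\partial D^2$ as well: it is a power of the
boundary twist, and conjugation by $\tau$ both fixes and inverts it.

Put $t^*=(\tau\times\mathrm{id})(t)$, and assume that the closure $K$ of $tt^*$
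is a knot. Let $M_{t\tau}$ be the exterior of $t$ in $D^2\times[0,1]$, with its
two ends glued by $\tau$. The orientation cover $\widetilde M_{t\tau}$ consists
of two copies of the exterior of $t$. Applying $\tau\times\mathrm{id}$ to the
second copy identifies $\widetilde M_{t\tau}$ with the exterior of $K$ in the
standard solid torus $D^2\times S^1\subset S^3$. Since $K$ is connected, $t$
closes up to a single orientation-reversing curve. So $\partial M_{t\tau}$
consists of two Klein bottles, one around this curve and an outer one swept out
by $\partial D^2$.

\begin{theorem}[{\cite[Theorems~3.5 and~3.7]{CPY}}]\label{thm.sym}
If some $\rho\in\calR(M_{t\tau})$ is irreducible
\begin{itemize}
\item[(a)] on each of the two boundary Klein bottles, and
\item[(b)] on the orientation cover $\widetilde M_{t\tau}$,
\end{itemize}
then the knot $K$ is $\calX$-large.
\end{theorem}

Theorem~3.5 of \cite{CPY} is the case where $t$ is a braid $b$, so that
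$t^*=\tau b\tau$. Theorem~3.7 is the case where $\tau$ is the reflection fixing
every $p_j$, so that $t^*$ is the mirror image of $t$. The proof is given in
Section~\ref{sec.proof}.

\section{Dimension estimate by drilling one curve}\label{sec.nonori}

In this section, we prove the non-orientable dimension bound and deduce
Theorem~\ref{thm.sym}.

\subsection{Klein bottle}

Setting $c=a\mu$ rewrites the group of the Klein bottle as
\[
\pi_1(K^2)=\langle a,\mu\mid a\mu a^{-1}=\mu^{-1}\rangle
=\langle a,c\mid a^2=c^2\rangle .
\]
All we need about its representations is the following well-known remark.

\begin{lemma}\label{lem.square}
Matrices $A,C\in\SL_2(\BC)$ satisfy $A^2=C^2$ if and only if $\tr A=\tr C=0$ or
$C=\pm A$.
\end{lemma}

\begin{proof}
By Cayley--Hamilton, $A^2-C^2=(\tr A)A-(\tr C)C$. Proportional matrices of
determinant one agree up to sign.
\end{proof}

\subsection{Dimension estimate}

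We write $\widetilde M$ for the orientation cover of $M$.

\begin{theorem}[{\cite[Theorem~4.4]{CPY}}]\label{thm.dim}
Let $M$ be a compact connected non-orientable 3-manifold bounded by Klein
bottles $K^2_1,\dots,K^2_k$. Suppose that $\rho\in\calR(M)$ is irreducible
\begin{itemize}
\item[(a)] on each $K_j^2$, and
\item[(b)] on $\widetilde M$.
\end{itemize}
Then every component of $\calR(M)$ through $\rho$ has dimension at least $k+3$,
and every component of $\calX(M)$ through $\chi_\rho$ has dimension at
least~$k$.
\end{theorem}

\begin{proof}
By (b) and Burnside's theorem, $\rho(\pi_1(\widetilde M))$ spans the space of
$2\times2$ matrices, and hence so does any coset of it. So there is an
orientation-reversing $\gamma\in\pi_1(M)$ with $\tr\rho(\gamma)\neq0$. Represent
$\gamma$ by a knot in the interior of $M$, and let $N$ be its exterior. The new
boundary component is a Klein bottle $K^2_0$. Take $a_0\in\pi_1(K_0^2)$ parallel
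to $\gamma$, and put $c_0=a_0\mu$, where $\mu$ is the meridian. Then $\pi_1(M)$
is obtained from $\pi_1(N)$ by adding the relation $c_0=a_0$.

Build $N$ by attaching handles to a collar of $K_1^2\cup\dots\cup K_k^2$. No
3-handle is needed, because $N$ is connected and has the further boundary
component $K_0^2$. Thus $N$ is homotopy equivalent to a 2-complex containing
$K^2_1,\dots,K^2_k$, each with one vertex, two edges $a_j,c_j$ and one face.
Collapse a maximal tree. Since $\chi(N)=\frac12\chi(\partial N)=0$, we get a
presentation of $\pi_1(N)$ with $r+1$ generators and $r$ relations, among which
are
\[
a_1^2=c_1^2,\quad\dots,\quad a_k^2=c_k^2 .
\]

We now have $\calR(M)\subset\calR(N)\subset\SL_2(\BC)^{r+1}$. Fix words in the
generators for $a_0$ and $c_0$, and write $A_j,C_j$ for the values of $a_j,c_j$
at a point of $\SL_2(\BC)^{r+1}$. Let $U$ be the Zariski open set where
\[
\tr A_0\neq0,\qquad C_0\neq-A_0,\qquad C_j\neq\pm A_j\quad(1\leq j\leq k).
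\]
It contains $\rho$, by the choice of $\gamma$ and by (a). We apply
Lemma~\ref{lem.square} twice.
\begin{itemize}
\item At a point of $\calR(N)\cap U$, the equality $A_0^2=C_0^2$ forces
$C_0=A_0$. Hence $\calR(M)\cap U=\calR(N)\cap U$.
\item On $U$, the relation $A_j^2=C_j^2$ with $j\geq1$ is equivalent to
$\tr A_j=\tr C_j=0$.
\end{itemize}
So $\calR(M)\cap U$ is a fiber of the map $U\to\BC^{2k}\times\SL_2(\BC)^{r-k}$
given by these $2k$ traces and the other $r-k$ relators. By (F1), each of its
components has dimension at least
\[
3(r+1)-2k-3(r-k)=k+3 .
\]
The statement about $\calX(M)$ follows from (F2).
\end{proof}

\begin{remark}
Hypothesis (b) was needed only to find $\gamma$, and the bound can fail without
such a curve. For $M=K^2\times[0,1]$ we have $k=2$, but the irreducible
characters form a curve. They vanish on every orientation-reversing element.
\end{remark}

\subsection{Proof of Theorem~\ref{thm.sym}}\label{sec.proof}

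We pass from $M=M_{t\tau}$ to $K$ as in \cite[Section~4.3]{CPY}. Conditions (a)
and (b) are Zariski open. By Theorem~\ref{thm.dim} with $k=2$, the set
$W\subset\calR(M)$ on which they hold has dimension at least~5.

Let $a$ be the loop on the outer Klein bottle traced by a fixed point of $\tau$
on $\partial D^2$. Then $a^2$ is the longitude of the solid torus
$D^2\times S^1\subset S^3$, so $\calG(K)$ is the quotient of
$\pi_1(\widetilde M)$ by the normal closure of $a^2$. Let
$\varepsilon\colon\pi_1(\widetilde M)\to\{\pm1\}$ be the parity of the winding
number in this solid torus, so that $\varepsilon(a^2)=-1$. For $\rho\in W$,
condition (a) and Lemma~\ref{lem.square} give $\tr\rho(a)=0$, and so
$\rho(a^2)=-I$. Therefore $x\mapsto\varepsilon(x)\rho(x)$ defines a
representation of $\calG(K)$, which is irreducible by (b).

The resulting regular map $W\to\calR(K)$ is at most two-to-one. Indeed, the
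restriction of $\rho$ to $\pi_1(\widetilde M)$ determines
$\rho(a)\rho(x)\rho(a)^{-1}=\rho(axa^{-1})$ for all $x\in\pi_1(\widetilde M)$,
and hence determines $\rho(a)$ up to sign, by Schur's lemma. So $K$ has a family
of irreducible representations of dimension at least~5, and it is $\calX$-large
by (F2). \qed

\appendix

\section{Dihedral representations}\label{sec.app}

The representation in Section~\ref{sec.10123} extends a binary dihedral one.
Such representations are classically governed by the determinant of the knot;
see \cite{Kla}. The example generalizes as follows.

\begin{theorem}\label{thm.det}
Let $b\in B_n$, and let $b^*$ be its image under
$\sigma_j\mapsto\sigma_{n-j}^{-1}$. If the closure of $bb^*$ is a knot $K$ with
$\det K>1$, then $K$ is $\calX$-large.
\end{theorem}

\begin{proof}
The permutation of $bb^*=(b\tau)^2$ is both even and an $n$-cycle, so $n$ is
odd. Let $\ell$ be a prime factor of $\det K$; it is odd too. Let $\beta$ be the
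linear map of $(\mathbb Z/\ell)^n$ given by the coloring rule along $b$, and let
$J$ reverse the order of the coordinates. Then $b^*$ acts by $J\beta J$, so the
Fox colorings of $K$ are the fixed vectors of $(J\beta)^2$. On the space of
colorings, $J\beta$ is an involution, hence diagonalizable. As $\ell$ divides
$\det K$, not all colorings are constant. So there is a non-constant
$u=(u_1,\dots,u_n)$ with $\beta u=\pm Ju$.

Now $g_j\mapsto Q_{u_j}$, $a\mapsto A_\pm$ is a representation of
\eqref{eqn.torus}. It satisfies (b) because $u$ is not constant. Since $n$ is
odd, the images of $g_1$ and $g_1\cdots g_n$ are anti-diagonal and have
eigenvalues $\pm i$, so (a) holds as in Section~\ref{sec.10123}. Thus
Theorem~\ref{thm.sym} applies.
\end{proof}

\begin{corollary}
For coprime odd integers $p,q\geq3$, the Turk's head knot $Th(p,q)$ is
$\calX$-large.
\end{corollary}

\begin{proof}
Put $s=\sigma_1\sigma_3\cdots\sigma_{p-2}\in B_p$. As observed in \cite{CPY},
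$Th(p,q)$ is the closure of $(ss^*)^q=bb^*$, where $b=(ss^*)^{(q-1)/2}s$. This
diagram is reduced and alternating. By Bankwitz's inequality (see \cite{Cro}),
the determinant is at least its number of crossings, which is $(p-1)q>1$.
\end{proof}

The excluded cases $p=1$ and $q=1$ give the unknot.

\end{document}
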